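\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\TSP}{\mathrm{ATSP}}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Nn}{\mathcal N}
\newcommand{\bc}{\bar c}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[The Held--Karp bound for the random ATSP]{The Held--Karp bound for the random asymmetric travelling salesman problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the complete digraph on $n$ vertices in which the arcs receive independent uniform or exponential costs. The standard lower bound on the cost of a travelling salesman tour is the value of the Held--Karp linear program. The question studied here is how far this bound is from the optimum. The best estimate that we know of, $O(\log^2 n/n)$, is inherited from the weaker assignment relaxation. We show that asymptotically almost surely the difference is $n^{-3/2}$, up to a power of $\log n$ in either direction. In particular, the linear program is almost never exact. The upper bound needs only the $O(\log n)$ subtour constraints given by the cycles of the optimal assignment.
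\end{abstract}

\maketitle

\section{Introduction and the main result}

Let $(c_{ij})_{i,j\in[n]}$ be independent random costs. A \textbf{tour} is a cyclic permutation $\pi$ of $[n]$, and its cost is $\sum_i c_{i\pi(i)}$. We write $\TSP$ for the least cost of a tour. The \textbf{assignment bound} $\AP$ is the least cost of an arbitrary permutation, or equivalently the minimum of $\sum c_{ij}x_{ij}$ over doubly stochastic matrices $x$. The \textbf{Held--Karp bound} $\HK$ \cite{DFJ,HK} is the minimum over those doubly stochastic $x$ which satisfy
\begin{equation}\label{eq:subtour}
\sum_{i\in X,\ j\notin X}x_{ij}\ge 1\qquad\text{for all }\emptyset\ne X\subsetneq[n].
\end{equation}
Thus $\AP\le\HK\le\TSP$.

The accuracy of the assignment bound for uniform costs has a long history. Karp~\cite{Karp} proved that a.a.s.\footnote{Limits are taken as $n\to\infty$, and \textbf{asymptotically almost surely} (\textbf{a.a.s.}) means with probability $1-o(1)$. We omit roundings that do not matter. The letters $K$ and $\gamma$ denote large and small positive absolute constants, which may change from line to line.} $\TSP-\AP=o(1)$. Dyer and Frieze~\cite{DF} obtained $O(\log^4n/(n\log\log n))$. Frieze and Sorkin~\cite{FS} obtained $O(\log^2n/n)$ and showed that the expected difference is $\Omega(1/n)$. More recently, Bell and Frieze~\cite{BF} have used this estimate in work on exact algorithms.

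The Held--Karp bound is the usual benchmark in practice, and experiments show it to be extremely accurate on random matrices~\cite{J}. For worst-case metric costs it is within a constant factor of the optimum \cite{STV,V}. For random points in the unit square it is off by a constant factor~\cite{FP}. For independent symmetric costs, its error is $o(1)$ by a result of Frieze~\cite{F}. In the asymmetric model we know of no upper bound on $\TSP-\HK$ other than the one implied by~\cite{FS}, and of no lower bound.

\bigskip

Our main result determines the error up to a power of the logarithm.

\begin{theorem}\label{thm:main}
Let the costs be independent, and either all uniform on $[0,1]$ or all exponential with mean $1$. Then a.a.s.
$$
n^{-3/2}(\log n)^{-173}\ \le\ \TSP-\HK\ \le\ n^{-3/2}(\log n)^{62}.
$$
The upper bound still holds if \eqref{eq:subtour} is imposed only for the vertex sets of the cycles of the optimal assignment.
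\end{theorem}

We have not tried to optimize the two exponents. Since $\AP$ tends to a constant, we get the integrality ratio.

\begin{corollary}
A.a.s.\ $\TSP/\HK=1+n^{-3/2+o(1)}$, and no optimal solution of the Held--Karp program is a tour.
\end{corollary}

Our starting point is the idea with which Bal, Bennett, Cooper, Frieze and Pra\l{}at~\cite{BBCFP} found rainbow arborescences. They solve a matching problem without looking at the tails of the arcs, and the hidden tails then form a random mapping. We expose the optimal assignment and its dual variables, but not the tails of the arcs in a shortest path arborescence. These tails again form a random mapping, and the exponent $3/2$ comes from the birthday bound for its cycles.

Several other ingredients are borrowed. Karp~\cite{Karp} used the fact that the optimal assignment is a uniform permutation. Conditioning on an optimal basis goes back to Dyer, Frieze and McDiarmid~\cite{DFM}, and the joint density of a basis and its dual variables appears in~\cite{BF}.\footnote{We use no result of \cite{BF}. Our Lemma~\ref{lem:spread} is not compatible with the $O(\log n)$ bound on basic alternating paths stated in that preprint. The difference appears to come from the pairs $i,j$ with both $i\in N_j$ and $j\in N_i$, in the notation below, which are treated as rare there.} Varying one cost at a time is the isolation argument, as in Beier and V\"ocking~\cite{BV}. The scaling in Lemma~\ref{lem:count} agrees with the numerical findings of Houdayer and Martin~\cite{HM} and Aldous and Percus~\cite{APe}.

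\bigskip

We will use four known results.

\begin{lemma}[\cite{Al,LW,NPS,W}]\label{lem:zeta}
For exponential costs, $\E\,\AP<2$ and $\AP\to\pi^2/6$ in probability.
\end{lemma}

\begin{lemma}[\textbf{Pr\'ekopa}~\cite{Pr}]\label{lem:prekopa}
If $\phi(x,y)$ is log-concave, then so is $x\mapsto\int\phi(x,y)\,dy$.
\end{lemma}

\begin{lemma}[\textbf{Maurey}~\cite{Ma}]\label{lem:maurey}
Let $Y$ be a function of a uniform permutation of $m$ points which changes by at most $4$ when two values are swapped. Then $\Prob(|Y-\E Y|\ge s)\le2\exp(-\gamma s^2/m)$.
\end{lemma}

\begin{lemma}[\textbf{Boccara}~\cite{Bo}]\label{lem:boccara}
Let $\sigma$ be a permutation of $m$ points with cycle lengths $\ell_1,\ell_2,\dots$, and let $\tau$ be uniform. The probability that $\tau$ and $\tau\sigma$ are both $m$-cycles is
$$
\frac1m\int_0^1\prod_i\big(u^{\ell_i}-(u-1)^{\ell_i}\big)\,du .
$$
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}

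\subsection{Overview}

We separate the randomness into a cost matrix with unlabelled columns and a uniform bijection $\rho$ which says what vertex each column stands for. Costs are determined by the matrix, and cycles by $\rho$.

We first study the matrix alone, using the random mapping. Assignments which cost about $n^{-3/2}$ more than the optimum differ from it in at most about $\sqrt n$ rows. They occur with both signs, and not many of them lie close together.

Next we reveal the cycles of the optimal assignment of length up to slightly less than $\sqrt n$. Let $g$ be the least cost of an assignment which breaks all of them. These cycles are random sets of rows, so they hardly interact, and breaking them fractionally costs almost as much. This gives $\HK\ge g-n^{-3/2+o(1)}$.

For the upper bound we find many well separated assignments of cost close to $g$ without short cycles. We reveal the last part of $\rho$, and a second moment calculation shows that one of them is a tour.

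For the lower bound we keep only $n^{0.1}$ values of $\rho$ hidden, and take the cheapest assignment that could still be a tour. It turns out to have only long cycles, to be far from the optimal tour, and to be noticeably cheaper. The average of the two satisfies~\eqref{eq:subtour}.

\subsection{Proof}

Until the last paragraph of this section, $C=(c_{ij})$ has independent exponential entries. An \textbf{arc} is a position in $C$, and an \textbf{assignment} is a bijection $M$ from rows to columns, regarded also as a set of arcs. Let $\rho$ be an independent uniform bijection from columns to rows. The \textbf{cycles of $M$} are those of $\rho M$, and $M$ is a tour if it has only one. Relabelling the columns by $\rho$ recovers the original model.

For a set $F$ of arcs, $C-F$ is the matrix with infinite costs on $F$. Its optimal assignment is $M_F$, of cost $A(F)$. We put $M_0=M_\emptyset$ and $A=A(\emptyset)$, and call $c(M)-A$ the \textbf{excess} of $M$. The \textbf{distance} $d(M,N)$ is the number of rows in which $M$ and $N$ differ. We ignore ties, which have probability zero.

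We will often use the following observation.
\begin{itemize}
\item[(I)] Fix a family of assignments and all costs except $c_e$. The members within $x$ of the cheapest can disagree about $e$ only if $c_e$ lies in a certain interval of length $2x$. Hence the expected number of arcs about which they disagree is at most $2n^2x$.
\end{itemize}

\bigskip

We begin with random mappings. A stochastic matrix $P$ on $[n]$ is \textbf{graded} if each row $P(j,\cdot)$ is non-increasing, and constant on $[j]$. The \textbf{weight} of a digraph on a subset of $[n]$ is the product of $P(j,i)$ over its arcs $i\to j$.

\begin{lemma}\label{lem:graded}
Let $P$ be graded.
\begin{enumerate}
\item The total weight of all directed cycles is at most $2\log n$.
\item The total weight of all collections of disjoint directed cycles covering exactly $d$ points is at most $Kn\,e^{-\gamma d^2/n}$.
\item If the values $f(j)$ are independent with laws $P(j,\cdot)$, then with probability exactly $1/n$ the mapping $f$ has only one cycle and this cycle is a loop.
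\end{enumerate}
\end{lemma}

\begin{proof}
Start the Markov chain $P$ at $i$. Its first visit to $[i]$ at a positive time is uniform on $[i]$. So the cycles with least element $i$ have total weight at most $1/i$, which gives (i).

For (iii), replace the loop at $r$ by $f(r)=1$. As $P(r,r)=P(r,1)$, this is a probability-preserving bijection onto the mappings in which no cycle avoids $1$. By the matrix-tree theorem these have probability $D_2$, where $D_i$ is the principal minor of $I-P$ on $\{i,\dots,n\}$. By Cramer's rule, $D_i/D_{i+1}$ is the probability that the chain from $i$ reaches $[i-1]$ before returning to $i$. This is $1-1/i$, and so $D_2=1/n$.

For (ii) we use Foata's correspondence. Write each cycle starting from its least element, and concatenate the cycles in decreasing order of least elements. The step that closes a cycle has the same probability as the step to the start of the next one. Hence the total weight is at most $n$ times the largest probability that the first $d$ states of the chain are distinct.

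We may assume $d\ge\sqrt n$. A step from $j$ can be made by choosing a random integer $m\ge j$ and moving to $\lceil mU\rceil$, where $U$ is an independent uniform variable on $[0,1]$. Consider the first $d/2$ steps. By Chernoff bounds for dyadic values of $m$, with probability $1-Ke^{-\gamma d^2/n}$, for every integer $m\in[d/8,n]$ at least $dm/(8n)$ of these steps have $U\le m/n$, and so land in $[m]$. As long as the states are distinct, at most $d/8$ later steps start in $[d/8]$. Each other later step repeats a state with conditional probability at least $d/(8n)$. This proves (ii).
\end{proof}

When we study $C$ alone, we may by symmetry condition on $M_0$ being the identity. Give $i\to j$ the length $c_{ij}-c_{jj}$. There is no negative cycle. Fix a root $r$, let $f(j)$ be the parent of $j$ in the shortest path arborescence from $r$, and put $f(r)=r$. Define
$$
u_j=\mathrm{dist}(r,1)-\mathrm{dist}(r,j),\qquad v_j=c_{jj}-u_j,\qquad \bc_{ij}=c_{ij}-u_i-v_j .
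$$
The \textbf{reduced costs} $\bc_{ij}$ are non-negative, and vanish for $i\in\{j,f(j)\}$. An assignment corresponds to a collection of disjoint directed cycles, and its excess is their total reduced cost. Let $N_j=\{i:u_i+v_j\ge0\}$, a set containing $j$.

We compare this with an unconditioned experiment. Let $\mu$ be the measure on pairs $(u,v)$ with $u_1=0$ and all $u_j+v_j\ge 0$ that has density
$$
n!\,\prod_j|N_j|\,\exp\Big(-\sum_{i,j}(u_i+v_j)^+\Big).
$$
Given $(u,v)$, choose each $f(j)$ uniformly from $N_j$, independently. Put $\bc_{ij}=0$ for $i\in\{j,f(j)\}$. Otherwise let $\bc_{ij}$ be $(u_i+v_j)^-$ plus an independent exponential variable.

\begin{lemma}\label{lem:mapping}
For each root $r$, the true law of $(u,v,f,\bc)$ is the restriction of this experiment to the event that the only cycle of $f$ is a loop at $r$. The total mass of $\mu$ is $n^2$.
\end{lemma}

\begin{proof}
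Fix the arborescence $f$. The costs of the $2n-1$ arcs $(j,j)$ and $(f(j),j)$ are a unimodular linear image of $(u,v)$, and they must be non-negative. The identity is optimal, with arborescence $f$, exactly when all other costs satisfy $c_{ij}\ge(u_i+v_j)^+$. Multiplying the densities, and dividing by $\Prob(M_0=\mathrm{id})=1/n!$, gives the first statement.

List the indices in decreasing order of $u$. Each $N_j$ is then an initial segment containing $j$, so $P(j,i)=\mathbf 1[i\in N_j]/|N_j|$ is graded. Summing the first statement over $r$ and using Lemma~\ref{lem:graded}(iii), we find that the mass of $\mu$, divided by $n$, equals $n$.
\end{proof}

We keep this order and this matrix $P$. For $\beta>0$ put $Q(j,i)=\beta^{-1}e^{-\beta(u_i+v_j)^-}$. This is an upper bound for the mean of $e^{-\beta\bc_{ij}}$ when $i\notin\{j,f(j)\}$. The row sums of $Q$ are at most $n/\beta$. For every $s>0$, the matrix $P+sQ$ becomes graded when its rows are normalized.

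\begin{lemma}\label{lem:count}
The expected number of assignments with excess at most $yn^{-3/2}$ and at distance $z\sqrt n$ from $M_0$ is at most $Kn^3\exp(2\sqrt{yz}-\gamma z^2)$.
\end{lemma}

\begin{proof}
Put $x=yn^{-3/2}$ and $d=z\sqrt n$. Drop the restriction in Lemma~\ref{lem:mapping}, so that the columns become independent. The mean of $e^{-\beta\bc_{ij}}$ is then at most $(P+Q)(j,i)$. By Lemma~\ref{lem:graded}(ii), the expectation is at most
$$
n^2\cdot e^{\beta x}(1+n/\beta)^d\cdot Kne^{-\gamma d^2/n}.
$$
Take $\beta=\sqrt{nd/x}$.
\end{proof}

The next lemma shows that cheap changes do exist.

\begin{lemma}\label{lem:flex}
Let $Z$ be a fixed set of at most $\sqrt n/\log n$ rows, and let $x>0$. With probability at least $1-e^{-\gamma n|Z|x}$, some assignment of excess at most $x$ differs from $M_0$ on $Z$ and has the opposite sign to $M_0$.
\end{lemma}

\begin{proof}
For a directed cycle $\sigma$ of length at least $2$, let $R_\sigma=\lim_{x\downarrow0}x^{-1}\Prob(\bc(\sigma)\le x)$. This depends only on $|\sigma|$. Choose an arc $i\to r$ of $\sigma$ and use $r$ as the root. Only configurations in which all other arcs of $\sigma$ lie in the arborescence contribute to the limit. So $R_\sigma$ is the probability that this happens and $i\in N_r$. Since $f(r)=i$ and $f(r)=r$ are then equally likely, $R_\sigma$ is at most the $\mu$-integral of the weight of $\sigma$. Also,
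\begin{equation}\label{eq:odd}
\sum_{|\sigma|\text{ even}}|\sigma|R_\sigma=\sum_r\E\,\big|\{i\in N_r: i\text{ has odd depth}\}\big|,
\end{equation}
where the $r$th term is computed with root $r$.

We show that \eqref{eq:odd} is at least $\gamma n^2$. Each arc $e$ has a threshold $\theta_e$, determined by the other costs, such that $e\in M_0$ exactly when $c_e<\theta_e$. As $\E A<2$, on average at least $n/2$ arcs of $M_0$ cost at most $4/n$. Hence $\sum_e\Prob(\theta_e>0)\ge n^2/8$. With root $r$, the threshold of an arc $(i,r)\notin M_0$ is $u_i+v_r$. Therefore $\sum_r\E|N_r|\ge n^2/8$, and for a uniformly random root we have $N_r\supseteq[n/16]$ with probability at least $1/16$.

In the unconditioned experiment, each $j\in(n/32,n/16]$ has $f(j)\le n/32$ with probability at least $1/33$, and $f(j)$ is then uniform on $[n/32]$. So, outside a set of measure $n^2e^{-\gamma n}$, the set $[n/16]$ contains $\gamma n$ disjoint pairs $\{j,f(j)\}$. One member of each pair has odd depth, and the bound on \eqref{eq:odd} follows.

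By Lemma~\ref{lem:graded}(ii), cycles longer than $\sqrt n\log n$ contribute $o(1)$ to \eqref{eq:odd}. Among the cycles of any smaller length $d$, a proportion of at least $d|Z|/(2n)$ meet $Z$. So the sum of $R_\sigma$ over even cycles meeting $Z$ is at least $\gamma n|Z|$.

Let $\phi(x)$ be the probability that all these cycles have reduced cost at least $x$, given that $M_0$ is the identity. The event and the condition are defined by linear inequalities in $(C,x)$. By Lemma~\ref{lem:prekopa}, $\phi$ is log-concave. For fixed $n$, two distinct cycles both cost at most $x$ with probability $O(x^2)$. Hence $\phi(0)=1$ and $\phi'(0+)\le-\gamma n|Z|$, which gives $\phi(x)\le e^{-\gamma n|Z|x}$. A cycle of even length changes the sign, so we are done.
\end{proof}

A \textbf{cluster} is a union $\Sigma$ of perfect matchings between some set of rows and some set of columns, in which each of these rows meets at least two arcs. Its \textbf{rank} is the dimension of its cycle space, as a bipartite graph. It is \textbf{$x$-tight} if $A\le2$, the assignment $M_0$ uses an arc of $\Sigma$ in every row of $\Sigma$, and $\Sigma$ is covered by assignments whose excesses sum to at most $x$.

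\begin{lemma}\label{lem:cluster}
Suppose that $\xi=\lambda nx\log n\le1/10$. The expected number of $x$-tight clusters with at most $\lambda$ rows and rank at least $q$ is at most $Kn^2(4\xi)^q$.
\end{lemma}

\begin{proof}
Contracting $M_0$ turns a tight cluster into a loopless digraph $H$ of the same rank, with $\bc(H)\le x$. The components of $H$ are strongly connected and have at least two vertices. Take $\beta=1/x$, and bound the indicator of $\bc(H)\le x$ by $e^{1-\beta\bc(H)}$.

Let $B$ be the set of arcs of $H$ in the arborescence. Extend $B$ to a set $B'$ with exactly one arc of $H$ into each vertex. Suppose that $B'$ has $s$ cycles and that $p$ arcs of $H$ lie outside $B'$. Every component contains a cycle of $B'$, so $s+p\ge q$. Every cycle of $B'$ has an arc outside $B$.

Put $\vartheta=\lambda nx$. Given $(u,v)$, the contribution of the pair $(H,B')$, summed over $B$, is at most
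$$
e\,\vartheta^s\prod_{(i\to j)\in B'}(P+Q/\vartheta)(j,i)\prod_{(i\to j)\in H\setminus B'}Q(j,i).
$$
The row sums of $P+Q/\vartheta$ are at most $1+1/\lambda$, so normalizing this matrix costs a factor of at most $e$.

We can build $(H,B')$ as follows. First choose the $s$ cycles, which have total weight at most $(2\log n)^s$. Then, $p$ times, choose an arc of $H\setminus B'$ whose head is already present, and follow $B'$ backwards from its tail until a present vertex is reached. Strong connectivity ensures that all of $H$ is obtained. In each step there are at most $\lambda$ choices of head, the tails have total $Q$-weight at most $nx$, and the backward paths have total weight at most $1$. The expectation is therefore at most $e^2n^2\sum_{s+p\ge q}(2\vartheta\log n)^{s+p}$.
\end{proof}

\bigskip

We need these estimates after deleting arcs. Call a function $\psi\ge0$ of the cost matrix \textbf{low} if it depends only on the assignments of cost at most $4$ and on their costs. If all arcs of $F$ cost more than $4$, then $\psi(C)=\psi(C-F)$. So, for fixed $F$,
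\begin{equation}\label{eq:low}
\E\,\psi(C-F)\le e^{4|F|}\,\E\,\psi(C).
\end{equation}

\begin{lemma}\label{lem:all}
With probability $1-o(n^{-2})$, the following hold for all $F$ with $|F|\le\log^4n$ and $A(F)\le2$.
\begin{enumerate}
\item For $\log^8n\le y\le n^{3/2}$, at most $\exp(Ky^{2/3})$ assignments avoid $F$ and cost at most $A(F)+yn^{-3/2}$. They all lie within distance $Ky^{1/3}\sqrt n$ of $M_F$.
\item If $A(F\cup\{e\})\le2$, then $d(M_F,M_{F\cup\{e\}})\le\sqrt n\log^3n$.
\item Assignments of both signs avoid $F$ and cost at most $A(F)+n^{-3/2}\log^8n$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\exp(O(\log^5n))$ sets $F$. By \eqref{eq:low}, it suffices to show that the failure probability for $F=\emptyset$ is at most $\exp(-\log^{5.2}n)$. For (i) this follows from Lemma~\ref{lem:count} and Markov's inequality, applied to dyadic values of $y$. For (iii) it follows from Lemma~\ref{lem:flex}.

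Suppose that (ii) fails for $e$. Then $0<\theta_e\le2$, and the cheapest assignments with and without $e$ are far apart. Neither fact depends on $c_e$. Given the other costs, $c_e\in[\theta_e,\theta_e+n^{-2}]$ with probability at least $e^{-3}n^{-2}$, and then (i) fails. So (ii) is at most $e^3n^4$ times as likely to fail as (i).
\end{proof}

For distinct arcs $e_1,\dots,e_p$, put $F_i=\{e_1,\dots,e_i\}$ and $A_i=A(F_i)$. We call the sequence a \textbf{chain} if $e_i\in M_{F_{i-1}}$ for every $i$.

\begin{claim}\label{claim:chain}
For fixed $e_1,\dots,e_p$, any function $\phi\ge0$ on $\mathbb R^p$ and any low $\psi$,
$$
\E\big[\mathbf 1[\text{chain}]\,\phi(A_0,\dots,A_{p-1})\,\psi(C-F_p)\big]\le e^{4p}\,\E\,\psi(C)\int\phi .
$$
\end{claim}

\begin{proof}
When $e_1\in M_0$, the value $A_0$ is $c_{e_1}$ plus a function of the other costs. The later values, the later conditions and $\psi(C-F_p)$ do not involve $c_{e_1}$, whose density is at most $1$. Integrate over $c_{e_1}$, then in the same way over $c_{e_2},\dots,c_{e_p}$, and apply~\eqref{eq:low}.
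\end{proof}

\bigskip

We now bring in $\rho$. Put
$$
L=\frac{\sqrt n}{\log^{12}n},\qquad t_0=n^{-3/2}\log^{12}n,\qquad t=n^{-3/2}\log^{61}n .
$$
A cycle is \textbf{short} if its length is at most $L$. Let $Z_1,\dots,Z_k$ be the row sets of the short cycles of $M_0$, with sizes $L_1\le\dots\le L_k$ and ties ordered at random. Let $W$ be their union. The permutation $\rho M_0$ is uniform and independent of $C$. So a.a.s.\ $k\le\log n$, which we assume. Given their sizes, the $Z_i$ are uniformly random disjoint sets, independent of $C$.

Let $\Rr$ be the family of assignments that differ from $M_0$ on every $Z_i$, and let $g$ be the least cost in $\Rr$. Put $b_i=\log n/(nL_i)$, so that $\sum_iL_ib_i\le\log^2n/n$. For an arc $e$, let $b(e)=b_i$ if its row is in $Z_i$, and $b(e)=0$ if its row is outside $W$.

For $T\le2$, the \textbf{$T$-score} of a chain is
$$
\prod_{i=1}^p\frac{2b(e_i)}{T-A_{i-1}},
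$$
provided that its rows are distinct and $A_{p-1}\le T-2n^{-2}$. Otherwise the score is $0$, and the empty chain has score $1$. Given the sizes $L_i$, the mean of $\prod_i b(e_i)$ is at most $(2\log^2n/n^2)^p$ for $p\le\log^4n$. The integral of $\prod_i(T-A_{i-1})^{-1}$ over $0\le A_0\le\dots\le A_{p-1}\le T-2n^{-2}$ is at most $(2\log n)^p/p!$. Summing Claim~\ref{claim:chain} over at most $n^{2p}$ sequences gives
\begin{equation}\label{eq:score}
\E\sum_{\text{chains of length }p}(T\text{-score})\cdot\psi(C-F_p)\le\frac{(K\log^3n)^p}{p!}\,\E\,\psi(C).
\end{equation}

Call an assignment $M$ \textbf{stable} if, for every assignment $N$,
$$
c(M)-c(N)\le\sum_{e\in(N\cap M_0)\setminus M}b(e).
$$

\begin{claim}\label{claim:stable}
Given the sizes $L_i$, with probability $1-o(n^{-2})$ either $A>1.8$ or every stable assignment is within distance $2\sqrt n\log^7n$ of $M_0$.
\end{claim}

\begin{proof}
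Let $p=\log^4n$. By \eqref{eq:score}, we may assume that for every multiple $T\le 2$ of $n^{-2}$ the chains of length $p$ have total $T$-score less than $1$. We also assume the conclusion of Lemma~\ref{lem:all}.

Let $M$ be stable. Its excess is at most $\log^2n/n$, so there is such a $T$ with $c(M)\le T<c(M)+n^{-2}$. Suppose that a chain avoids $M$ and that its set $F$ of arcs has $T-A(F)\ge2n^{-2}$. By stability, the values $b(e)$ for $e\in(M_F\cap M_0)\setminus M$ sum to at least $(T-A(F))/2$. So the extensions of the chain by these arcs have at least as much total score as the chain itself.

Start from the empty chain. As the total score at length $p$ is less than $1$, we must reach a set $F$ of at most $p$ arcs, avoided by $M$, with $c(M)-A(F)<2n^{-2}$. Now Lemma~\ref{lem:all}(i) bounds $d(M,M_F)$, and Lemma~\ref{lem:all}(ii) gives $d(M_F,M_0)\le p\sqrt n\log^3n$.
\end{proof}

For a doubly stochastic matrix $x$, put
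$$
o_i(x)=\sum_{a\in Z_i}\big(1-x_{a,M_0(a)}\big),\qquad \Phi_i(x)=c(x)+\sum_{l\le i}b_l\big(1-o_l(x)\big)^+ .
$$
Let $h_i$ be the minimum of $\Phi_i$ over doubly stochastic matrices, and $g_i$ its minimum over assignments. Constraint \eqref{eq:subtour} for $Z_i$ implies $o_i(x)\ge1$. Thus $h_k\le\HK$, and this uses only the constraints named in the theorem.

\begin{lemma}\label{lem:lp}
A.a.s.\ $g=g_k\le h_k+2t_0$, and $g\le A+\log^2n/n$.
\end{lemma}

\begin{proof}
We condition on the sizes $L_i$ and intersect all events below with $\{A\le1.7\}$, which holds a.a.s.\ by Lemma~\ref{lem:zeta}. The \textbf{margin} of a row is the least excess of an assignment that differs from $M_0$ in that row. Let $\delta_i$ be the least margin in $Z_i$. By Lemma~\ref{lem:flex}, a.a.s.\ $\delta_i\le b_i/2$ for all $i$. We claim that for fixed $z\in(0,b_i)$,
\begin{equation}\label{eq:two}
\Prob(h_i-h_{i-1}<z<\delta_i)+\Prob(\delta_i<z<g_i-g_{i-1})\le KL_i\,n^{-1/2}\log^8n .
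\end{equation}
List $Z_i$ in random order. Given $C$, the earlier sets and the other entries, each entry is uniform on at least $n/2$ rows. Note also that raising one cost by $z$ changes the density of $C$ by a factor $e^{-z}\ge1/2$.

Consider the first event. Let $x$ minimize $\Phi_{i-1}-zo_i$. Since $\Phi_i\ge\Phi_{i-1}+z(1-o_i)$, we must have $o_i(x)>0$. So $x_e<1$ for some $e=(a,M_0(a))$ with $a\in Z_i$. Fix the position of $a$ in the list, and raise $c_e$ by $z$. As $\delta_i>z$, this does not change $M_0$, so the operation is injective. For the new costs, $x$ minimizes the same function with $Z_i$ replaced by $Z_i\setminus\{a\}$. Thus $x$ is now determined without knowing $a$.

By linear programming duality, $x$ minimizes a linear function obtained by adding at most $b(e')$ to the cost of each arc $e'\in M_0$. Every assignment minimizing such a function is stable. By Carath\'eodory's theorem, some convex combination of at most $k+1$ of these assignments has the same values $o_1,\dots,o_{i-1}$ as $x$. It equals $x$ because the minimizer is unique. By Claim~\ref{claim:stable}, outside an event of probability $o(n^{-2})$, $x$ differs from $M_0$ in at most $K\sqrt n\log^8n$ rows. The row $a$ must be one of them. Summing over the $L_i$ positions bounds the first term of~\eqref{eq:two}.

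In the second event, some $a\in Z_i$ has margin less than $z$. Put $e=(a,M_0(a))$. Every assignment avoiding $e$ has $\Phi_{i-1}=\Phi_i>g_{i-1}+z$. So the assignment $N$ minimizing $\Phi_{i-1}$ contains $e$. There are two cases.

Suppose that $M_{\{e\}}$ agrees with $M_0$ on $Z_1\cup\dots\cup Z_{i-1}$. Raise $c_e$ by $z$. The new optimum is $M_{\{e\}}$, the penalties in $\Phi_{i-1}$ are unchanged, and $N$ is still the minimizer. The operation is injective, since $e$ is the arc of $N$ in row $a$. For the new costs, $N$ is stable, is determined without knowing $a$, and differs from the optimum in row $a$. Claim~\ref{claim:stable} applies as before.

Otherwise, $M_{\{e\}}$ differs from $M_0$ on a random set of at most $kL_i$ rows. By (I), the margin of $a$ is less than $z$ with probability at most $2nz\le2\log n/L_i$. By Lemma~\ref{lem:all}(ii), this case has probability at most $Kn^{-1/2}\log^5n$ for each position of $a$. This proves \eqref{eq:two}.

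Integrate \eqref{eq:two} over $z\in(0,b_i)$, and note that $0\le h_i-h_{i-1}$ and $g_i-g_{i-1}\le b_i$. We find that
$$
\big(\min\{\delta_i,b_i\}-h_i+h_{i-1}\big)^+\quad\text{and}\quad\big(g_i-g_{i-1}-\delta_i\big)^+
$$
both have mean $O(n^{-3/2}\log^9n)$. The same holds when any one set $Z_l$ is left out from the start. By Markov's inequality, a.a.s.
$$
A+\sum_i\delta_i-t_0\le h_k\le g_k\le A+\sum_i\delta_i+t_0,
$$
and the corresponding lower bound holds for each of the $k$ shortened lists.

If the assignment minimizing $\Phi_k$ agreed with $M_0$ on $Z_l$, then $g_k\ge b_l+A+\sum_{i\ne l}\delta_i-t_0$. This is impossible, since $b_l-\delta_l\ge b_l/2\ge t_0\log n/2$. So $g=g_k$. Finally, $g_k\le A+\sum_ib_i$.
\end{proof}

Every member of $\Rr$ avoids a set $F$ consisting of one arc of $M_0$ from each short cycle. For such a set $A(F)\ge g$, and if $A(F)\le2$ then Lemma~\ref{lem:all}(ii) gives $d(M_F,M_0)\le\sqrt n\log^4n$. So the following holds a.a.s.
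\begin{itemize}
\item[(G)] If $y\ge\log^{12}n$ and $g+yn^{-3/2}\le2$, then at most $\exp(Ky^{2/3})$ members of $\Rr$ cost at most $g+yn^{-3/2}$. They all lie within distance $Ky^{1/3}\sqrt n$ of $M_0$.
\end{itemize}
Let $\Nn$ consist of the $\exp(\log^{50}n)$ cheapest assignments avoiding $F$, for every set $F$ of at most $\log n$ arcs. Then $\Nn$ depends only on $C$ and has size at most $\exp(\log^{51}n)$. By Lemma~\ref{lem:all}(i), a.a.s.\ it contains every member of $\Rr$ of cost at most $g+2t$.

\bigskip

We turn to the upper bound. The first step is to check that breaking the short cycles does not create new ones.

\begin{claim}\label{claim:nonew}
A.a.s.\ there are assignments of both signs that have no short cycle and cost at most $g+t_0$.
\end{claim}

\begin{proof}
By (I), the assignments of excess at most $\log^3n/n$ use on average at most $2n\log^3n$ arcs outside $M_0$. The set $W$ is random and has size at most $L\log n$. So a.a.s.\ none of these arcs joins $W$ to $M_0(W)$.

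Condition on $C$ and on the short cycles of $M_0$. Fix a sign, and let $N$ be the cheapest member of $\Rr$ with this sign. By Lemma~\ref{lem:all}(iii) and (G), we may assume that $c(N)\le g+t_0$ and $d(N,M_0)\le K\sqrt n\log^4n$. A short cycle of $N$ must contain a row where $N$ and $M_0$ differ. By the previous paragraph, it also uses a column whose $\rho$-value is still unknown.

Suppose that at most $L$ further values of $\rho$ have been exposed. Then an unexposed column $j$ has any given value with probability at most $2/n$. Indeed, we may swap its value with that of any unexposed column that is not within $L$ steps of $j$ on a cycle of $M_0$. There are at least $n/2$ such columns, no short cycle of $M_0$ is created, and the swap can be recovered from its result.

Now follow $\rho N$ for $L$ steps from a given row $a$. For the cycle to close, a newly exposed value must be the first row of the longest previously known path ending at $a$. This has probability at most $2L/n$. The claim follows, since $L\cdot d(N,M_0)=o(n)$.
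\end{proof}

\begin{lemma}\label{lem:spread}
A.a.s., for each sign, there are $n$ assignments of that sign which have no short cycle, cost at most $g+t$, and are pairwise at distance at least $D=\sqrt n\log^{15}n$.
\end{lemma}

\begin{proof}
Fix $\rho$ and the sign, and let $\Gg$ be the family of assignments of that sign with no short cycle. It does not depend on $C$, and $\Gg\subseteq\Rr$. Call $C$ \textbf{bad} if $g\le1.8$, property (G) holds and the cheapest member of $\Gg$ costs at most $g+t_0$, but the conclusion fails. It suffices to show that bad matrices have probability $o(1)$.

Let $w=\log^{40}n$. Given a bad $C$, let $M$ be the cheapest member of $\Gg$. Obtain $C^+$ by replacing each cost $z$ on $M$ with
$$
z+\frac wn\min\{z,4/n\}.
$$
Each cost rises by at most $\eta=4w/n^2$. At least $n/2$ arcs of $M$ cost less than $4/n$, so the Jacobian is at least $(1+w/n)^{n/2}$. The density falls by a factor of at most $e^{n\eta}=1+o(1)$. For each fixed $M$, the map is therefore injective and multiplies probabilities by at least $e^{w/3}$. It remains to show that a matrix $C^+$ has $o(e^{w/3})$ bad preimages.

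Let $C_1,C_2$ be two of them, with cost functions $c_1,c_2$ and cheapest members $M_1,M_2$. They agree outside $M_1\triangle M_2$, and $c_2(M_2)\le c_2(M_1)$. Hence, with $g$ computed for $C_1$,
\begin{equation}\label{eq:pre}
c_1(M_2)\le g+t_0+2\eta\,d(M_1,M_2).
\end{equation}
Write the right side as $g+yn^{-3/2}$; it is less than $2$. By (G) for $C_1$, we have $d(M_1,M_2)\le Ky^{1/3}\sqrt n$. So $y\le\log^{12}n+Kwy^{1/3}$, which gives $y=O(\log^{60}n)$ and $c_1(M_2)\le g+t$.

Since $C_1$ is bad, the assignments of all the preimages can be covered by fewer than $n$ balls of radius $D$ centred at such assignments. Apply \eqref{eq:pre} and (G) to the preimage at the centre of a ball. The ball contains at most $\exp(K(w\log^{15}n)^{2/3})\le\exp(\log^{37}n)$ of these assignments. A preimage is determined by its assignment, so there are at most $n\exp(\log^{37}n)$ preimages.
\end{proof}

Let $S$ be a set of rows. For an assignment $M$ and $a\in S$, follow $\rho M$ from $a$, and let $\hat M(a)$ be the first column reached that lies in $\rho^{-1}(S)$. We call this the \textbf{path} from $a$. We say that $M$ \textbf{survives} if all of its cycles meet $S$.

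Suppose that we reveal $C$, $S$ and the values $\rho^{-1}(a)$ for $a\notin S$. This determines the paths and the survivors. What remains of $\rho$ is a uniform bijection from $\rho^{-1}(S)$ to $S$. For a survivor, $\rho M$ and $\rho\hat M$ have the same number of cycles.

\begin{claim}\label{claim:pairs}
Fix $S$ of size $m=\sqrt n\log^{14}n$, and assignments $M,N$ with $D\le d(M,N)\le n^{0.55}$. With probability at least $1-\exp(-n^{0.4})$, the maps $\hat M$ and $\hat N$ agree at no more than $3m/\log n$ points.
\end{claim}

\begin{proof}
Let $\sigma=M^{-1}N$, and let $Y$ be the union of $S$ and the support of $\sigma$. The first-return map $\pi$ of $\rho M$ to $Y$ is a uniform permutation of $Y$. That of $\rho N$ is $\pi\sigma$. We must count the $a\in S$ whose first returns to $S$ under $\pi$ and $\pi\sigma$ coincide.

Expose the two orbits of $a$. With probability at least $1-m/|Y|\ge1-1/\log n$, either $\sigma$ moves $a$ or $\pi(a)\in Y\setminus S$. In both cases the orbits go on to evaluate $\pi$ at different points. Both reach $S$ within $n^{0.1}$ steps, except with probability $\exp(-n^{0.04})$. During these steps, the probability that $\pi$ is evaluated twice at one point is $O(n^{0.2}/|Y|)$. If this does not happen, the returns differ.

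So the mean number of agreements is at most $2m/\log n$. Swapping two values of $\pi$ changes this number by at most $4$, and Lemma~\ref{lem:maurey} applies.
\end{proof}

Choose $S$ of size $m$ uniformly and independently of everything else. Since $mL/n=\log^2n$, a.a.s.\ all $2n$ assignments from Lemma~\ref{lem:spread} survive. By (G), they are pairwise within distance $n^{0.55}$. A.a.s.\ the conclusion of Claim~\ref{claim:pairs} holds for all eligible pairs in $\Nn$.

Let $T^*$ be the least number such that, for each sign, there are $n$ survivors of cost at most $T^*$ whose maps $\hat M$ pairwise agree at no more than $3m/\log n$ points. We have shown that a.a.s.\ $T^*\le g+t$. Moreover $T^*$ is determined before the last part of $\rho$ is revealed. At that point, fix two such lists of survivors.

The permutations $\rho\hat M$ have one sign on the first list and the other sign on the second. Condition on which list has the sign of an $m$-cycle; each does with probability $1/2$. Every member of that list is then a tour with probability $2/m$. For $\ell\ge2$ we have
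$$
|u^\ell-(u-1)^\ell|\le\big(u^2+(1-u)^2\big)^{\ell/2}\le e^{-\ell u(1-u)}.
$$
So, by Lemma~\ref{lem:boccara}, two given members are both tours with probability at most
$$
\frac2m\int_0^1e^{-(1-o(1))mu(1-u)}\,du=(1+o(1))\frac4{m^2}.
$$
As $n/m\to\infty$, Chebyshev's inequality shows that a.a.s.\ the list contains a tour. With Lemma~\ref{lem:lp}, we obtain a.a.s.
\begin{equation}\label{eq:upper}
\TSP\le g+t\le h_k+2t\le\HK+2t ,
\end{equation}
which is the upper bound of the theorem.

\bigskip

For the lower bound we need to know that the cheap members of $\Rr$ are not crowded together. Put $\lambda_0=\sqrt n\,(\log n)^{-171}$, and let $\Rr'$ be the set of members of $\Rr$ of cost at most $g+2t$.

\begin{lemma}\label{lem:local}
A.a.s.\ every $M\in\Rr'$ has fewer than $n^{0.04}$ members of $\Rr'$ within distance $\lambda_0$.
\end{lemma}

\begin{proof}
Let $L'=1/(nt\log n)$. We first show that a.a.s.\ the members of $\Rr'$ agree about every arc $e$ on a cycle of $M_0$ of length at most $L'$. If $e\in M_0$, then $M_0$ is the cheapest assignment through $e$, so $\Rr$ is determined by $\rho$ and the other costs. In that assignment, $e$ lies on such a cycle with probability $L'/n$. By (I), the expected number of disputed arcs is at most $n^2(L'/n)\cdot4t=o(1)$.

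So we may choose a set $F^*$, with one arc from each of these cycles, that is avoided by all of $\Rr'$. The remaining short cycles have $\sum b_i\le t\log^3n$.

Put $q=\lceil\log n/20\rceil$, $\lambda=\lambda_0\log n$, $t'=t\log^4n$ and $x=t'\log n$. For $T\le2$, let $\psi_T(C)$ count the pairs consisting of
\begin{itemize}
\item a cluster $\Sigma$ with at most $\lambda$ rows and rank at least $q$, and
\item a chain in the rows of $\Sigma$, with all values $A_i$ in $[T-t',T]$, after whose deletion $\Sigma$ is $x$-tight.
\end{itemize}
This function is low. We have $\lambda nx\log n=\log^{-103}n$. By Claim~\ref{claim:chain} and Lemma~\ref{lem:cluster},
$$
\E\,\psi_T\le\sum_{p\ge0}(e^4\lambda nt')^p\cdot Kn^2\big(4\log^{-103}n\big)^q\le\exp(-5\log n\log\log n).
$$
Apply \eqref{eq:score}, and sum over $p\le\log n$ and all multiples $T\le2$ of $n^{-2}$. This loses a factor of at most $\exp(4\log n\log\log n)$. So a.a.s., for all these $T$,
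\begin{equation}\label{eq:small}
\sum_{p\le\log n}\ \sum_{\text{chains of length }p}(T\text{-score})\cdot\psi_T(C-F_p)<1 .
\end{equation}

Suppose that the lemma fails for $M$. Starting from $M$, repeatedly add a member of $\Rr'$ within distance $\lambda_0$ of $M$ that has a new arc. Each addition raises the rank of the union. A bipartite graph of rank $s$ has at most $2^s$ perfect matchings, and $2^q<n^{0.04}$. So we reach rank at least $q$ after at most $q$ additions. Discarding the rows in which all the chosen assignments agree leaves a cluster $\Sigma$ with at most $\lambda$ rows.

Choose $T$ with $c(M)\le T<c(M)+n^{-2}$. For $F\subseteq F^*$, Lemma~\ref{lem:lp} gives
$$
c(M)\le\Phi_k(M_F)+2t\le A(F)+\sum_{e\in F^*\cap M_F}b(e)+t\log^3n+2t .
$$
If $T-A(F)\ge t'$, the sum is therefore at least $(T-A(F))/2$. Extend chains inside $F^*$ until $T-A(F)<t'$. As in Claim~\ref{claim:stable}, the resulting chains have total score at least $1$.

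After any one of them, keep deleting arcs of the current optimum that lie in a row of $\Sigma$ but not in $\Sigma$. The chosen assignments avoid all deleted arcs. So the optimal value stays in $[T-t',T]$, and each chosen assignment has excess at most $2t'$. When the deletions stop, $\Sigma$ is $x$-tight. Thus $\psi_T(C-F)\ge1$ for each of our chains, contradicting \eqref{eq:small}.
\end{proof}

Now take a new independent uniform set $S$ of $m'=n^{0.1}$ rows. Reveal $C$, $S$ and $\rho^{-1}$ outside $S$, and let $M^*$ be the cheapest survivor. Let $N^*$ be the optimal tour, which is also a survivor. A.a.s.\ $S$ misses $W$, and then all survivors lie in $\Rr$. So \eqref{eq:upper} gives
$$
g\le c(M^*)\le c(N^*)\le g+t .
$$

Consider the survivors of cost at most $c(M^*)+t$ within distance $\lambda_0$ of $M^*$. They are determined by what has been revealed, and by Lemma~\ref{lem:local} there are a.a.s.\ fewer than $n^{0.04}$ of them. Each is a tour with conditional probability $1/m'$. Hence a.a.s.\ $d(M^*,N^*)>\lambda_0$. The family of survivors is independent of $C$, so (I) and Markov's inequality show that a.a.s.
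\begin{equation}\label{eq:gain}
c(N^*)-c(M^*)\ge\frac{\lambda_0}{n^2\log n}=n^{-3/2}(\log n)^{-172}.
\end{equation}

\begin{claim}\label{claim:feasible}
A.a.s.\ the average of $M^*$ and $N^*$ satisfies \eqref{eq:subtour}.
\end{claim}

\begin{proof}
We first show that a.a.s.\ all cycles of $M^*$ have length at least $n^{0.8}$. Fix an assignment, and expose its paths from $s=m'/\log n$ given points of $S$, each for at most $n^{0.8}$ steps. Each path ends within this time with conditional probability at most $3n^{-0.1}$. So the probability that some $s$ paths are this short is at most $(3e\,n^{-0.1}\log n)^s$. A union bound over $\Nn$ shows that a.a.s.\ $M^*$ has fewer than $s$ such paths. A uniform permutation of $m'$ points has a cycle inside a given set of $s$ points with probability $s/m'=o(1)$. This proves the assertion.

Next fix $M,N$ with $d(M,N)\ge\lambda_0$, and put $\sigma=M^{-1}N$. If $X$ is a union of cycles of $M$, then the number of arcs of $\rho N$ leaving $X$ is $|\{a\in X:\sigma(a)\notin X\}|$. A given set of size $\ell$ is a union of cycles of $M$ with probability $\binom n\ell^{-1}$. So the expected number of such unions that are left by at most one arc equals the probability that a uniform $\ell$-set $X$ has $|\{a\in X:\sigma(a)\notin X\}|\le1$.

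There are at least $\lambda_0/3$ disjoint pairs $(a,\sigma(a))$. Comparing with a binomial random set, we see that this probability is at most $\exp(-n^{0.2})$ when $n^{0.8}\le\ell\le n-n^{0.8}$. Take a union bound over $\ell$ and over all pairs in $\Nn$. A.a.s., at least two arcs of the tour $N^*$ leave every non-empty proper union of cycles of $M^*$. Every other non-empty proper set is left by an arc of $M^*$ and by an arc of $N^*$.
\end{proof}

By Claim~\ref{claim:feasible}, $\HK\le(c(M^*)+c(N^*))/2$. Together with \eqref{eq:gain}, this gives the lower bound of the theorem for exponential costs.

\bigskip

It remains to treat uniform costs. Truncate all entries at $\tau=n^{-0.7}$. The squared Hellinger distance between a truncated uniform and a truncated exponential variable is $O(\tau^3)=o(n^{-2})$. So the two matrices can be coupled so that a.a.s.\ their truncations are equal.

Consider the arcs of cost at most $\delta=n^{-0.8}$. By a standard union bound, a.a.s.\ any $s$ rows, and any $s$ columns, have at least $\min\{2s,n/2+1\}$ neighbours along these arcs. After contracting $M_0$, they form a digraph of diameter $O(\log n)$. Each such arc $i\to j$ gives $u_i\le\delta-v_j\le u_j+\delta$. It follows that $u_i+v_j=O(\delta\log n)\le\tau/2$ for all $i,j$. In either matrix, an arc of cost at least $\tau$ therefore has reduced cost at least $\tau/2$. So the two matrices have the same assignments of excess less than $\tau/2$, with the same costs.

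These assignments include $M^*$ and $N^*$. They also determine $h_k$, because
$$
h_k=\max_{0\le\beta_i\le b_i}\ \min_M\Big(c(M)+\sum_i\beta_i\big(1-o_i(M)\big)\Big),
$$
and the inner minimum is attained at an assignment of excess at most $\log^2n/n$. Both bounds therefore carry over to uniform costs, and the proof of Theorem~\ref{thm:main} is complete. \qed

\section{Conclusion and open questions}

Theorem~\ref{thm:main} gives the correct power of $n$, but it does not determine the power of the logarithm. Lemma~\ref{lem:count} suggests that polynomially many assignments first become available at excess of order $(\log n/n)^{3/2}$. Is this the true order of $\TSP-\HK$, and does the ratio converge? Can some efficiently separable family of further inequalities reduce the gap by a power of $n$? What is the error of the Held--Karp bound for independent symmetric costs? There the columns cannot be relabelled and the fractional $2$-factor polytope is not integral, so our argument does not apply.

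\end{document}
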